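\documentclass[prl,aps,twocolumn,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{Universal tail of the quasimomentum distribution of an anyonic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quasimomentum distribution of anyons in two dimensions is defined through the density reached after a long free expansion. It has been calculated for special states of an isotropic harmonic trap, which expand self-similarly. We derive its behavior at large quasimomenta for any number of ideal anyons, Abelian or non-Abelian, released from a general smooth trap in any state with finite energy moments. The distribution has an isotropic tail $k^{-12-2\nu}$, where $\pi\nu$ is the smallest nonzero exchange angle. The tail is carried by back-to-back pairs. Its coefficient is an explicit constant times the integral of a contact density against the squared anisotropy of the trap curvature. At every nonzero temperature this coefficient is positive, unless the trap is isotropic and harmonic. A phase imprint before the release enhances the tail to $k^{-8-2\nu}$. Ideal bosons and fermions have neither tail.
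\end{abstract}

\maketitle

Identical particles confined to a plane need not be bosons or fermions. An exchange may multiply their wavefunction by an arbitrary phase~\cite{Leinaas1977,Wilczek1982}, or even by a unitary matrix~\cite{Nayak2008}. Such particles, called anyons, occur in fractional quantum Hall liquids, where their statistics has been observed in collision and interference experiments~\cite{Experiments}. They are also predicted to emerge as mobile impurities in atomic quantum Hall gases~\cite{Zhang2014,Lundholm2016}. Atoms are usually probed by time of flight, which raises the question of what an expanding cloud of anyons looks like.

Dub\v{c}ek {\it et al.}~\cite{Dubcek2018} observed that the usual momentum distribution is not defined for anyons, and proposed to replace it by the asymptotic density after free expansion. They related this quasimomentum distribution to projections on free eigenstates for two Abelian anyons. For $N$ anyons they evaluated it in one exact eigenstate~\cite{Wu1984} of an isotropic harmonic trap, where it is a copy of the trapped density and falls off like a Gaussian. The non-Abelian case was left open. Related work covers two-anyon scattering~\cite{Korff1999} and time-of-flight signatures of pinned quasiholes~\cite{Umucalilar2018}.
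For contact interactions, the large-momentum tail is fixed by Tan's contact~\cite{Olshanii2003,Tan2008}, and there are analogous results for one-dimensional anyons~\cite{Hidalgo2025}. The closest precedent for our work is due to Qu, Pitaevskii and Stringari~\cite{Qu2016}. They showed that Tan's $k^{-4}$ tail disappears when a three-dimensional contact interaction stays on during the expansion, and that weaker tails $k^{-12}$ and $k^{-14}$ remain in the isotropically trapped two-body problem. We know of no tail law for the quasimomenta of planar anyons, even for $N=2$.

Here we prove such a law for every $N$, every finite-dimensional unitary braid statistics, and a general smooth trap, in or out of equilibrium. We obtain both the exponent and the coefficient. The result shows that the rapid decay found in Ref.~\cite{Dubcek2018} is exceptional: at nonzero temperature it occurs in no other trap. We also extend the short-distance law for pair correlations found there to general states, and to quasimomenta. No exact many-anyon wavefunction is needed, and the effect of the other particles on a colliding pair is controlled by explicit estimates.

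We set $\hbar=m=1$ and write $X=({\bf r}_1,\ldots,{\bf r}_N)$, with $N\geq2$. A wavefunction is a multivalued function of $N$ distinct points that transforms under a finite-dimensional unitary representation of the braid group (see Ref.~\cite{Qvarfordt2020}). Norms are taken over unordered configurations. Before the release at $t=0$, the Hamiltonian is
\begin{equation}
H=H_0+V,\quad H_0=-\tfrac12\Delta,\quad V=\sum_{j=1}^N v({\bf r}_j),
\end{equation}
and afterwards it is $H_0$. We use the Friedrichs extension, which selects the solutions that are regular at collisions, as in Ref.~\cite{Dubcek2018}. We call a function tempered if it is smooth and it and each of its derivatives are bounded by polynomials. The trap $v$ is tempered, with $v({\bf r})\geq c(1+|{\bf r}|)^a$ for some $a,c>0$. The initial density matrix $\varrho$ obeys ${\rm Tr}\,\varrho H^p<\infty$ for all $p$. Eigenstates, their finite superpositions and thermal states are all included.

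Let $\sigma$ be the matrix of an elementary exchange, with eigenvalues $e^{i\pi\alpha_c}$, $-1<\alpha_c\leq1$. We assume that $\sigma^2\neq1$, so that the statistics is not that of the permutation group, and define
\begin{equation}
\nu=\min\{|\alpha_c|:\alpha_c\neq0\}\in(0,1).
\end{equation}
For Abelian anyons, $\nu=|\alpha|$.

To define quasimomenta for all $N$, we use the known functional calculus of scale-invariant Hamiltonians~\cite{Cheeger1983,Fanelli2013}. Let $L\geq0$ be the angular part of $-\Delta$ on the sphere $|X|=1$, and let $\hat\mu=[L+(N-1)^2]^{1/2}$. On each spectral component of $L$, the operator $H_0$ is a Bessel operator in $q=|X|$. The Hankel transform
\begin{equation}
({\cal F}\psi)(p)=e^{-i\pi\hat\mu/2}\int_0^\infty\frac{J_{\hat\mu}(pq)}{(pq)^{N-1}}\,\psi(q)\,q^{2N-1}dq
\end{equation}
is unitary and interchanges $H_0$ with $|X|^2/2$. Weber's integral~\cite{Watson} gives
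\begin{equation}
\label{evol}
(e^{-itH_0}\psi)(X)=\frac{e^{i|X|^2/2t}}{i\,t^N}\,\big(e^{iH_0/t}{\cal F}\psi\big)(X/t).
\end{equation}
The distribution of $X/t$ therefore converges in $L^1$ to $|{\cal F}\psi(P)|^2$, where $P=({\bf k}_1,\ldots,{\bf k}_N)$. Its one-body density is the quasimomentum distribution $n({\bf k})$ of Ref.~\cite{Dubcek2018}. Symmetric functions $G(P)$ act as operators through ${\cal F}$. In particular $H_0=|P|^2/2$, so ${\cal F}\psi$ is also the set of projection coefficients on free eigenstates. For bounded Lipschitz $G$,
\begin{equation}
\label{rate}
|\langle G(X/t)\rangle_t-\langle G(P)\rangle|\leq t^{-1}\|\nabla G\|_\infty\|\psi\|\,\||X|\psi\|.
\end{equation}
Indeed, the two averages are the means of $G$ in $\varphi=e^{isH_0}{\cal F}\psi$ at $s=1/t$ and $s=0$. The $s$ derivative of this mean is at most $\|\nabla G\|_\infty\|\varphi\|\|\nabla\varphi\|$, and $\|\nabla\varphi\|=\||X|\psi\|$.

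The tail is set by the amplitude for two particles to meet. Let ${\bf r}={\bf r}_1-{\bf r}_2\equiv(r,\phi)$ and $z=re^{i\phi}$, and let $Y$ collect the center ${\bf R}$ of the pair and the positions of the other particles. We show below that, as $r\to0$, the part of $\psi$ with relative angular momentum $\pm\nu$ behaves as
\begin{equation}
\label{psiA}
\psi_A=z^\nu A_+(Y)+\bar z^\nu A_-(Y).
\end{equation}
The contact density $C({\bf R})$ is $|A_+|^2+|A_-|^2$, integrated over the other particles and averaged over $\varrho$. We also need
\begin{equation}
Q_v=(\partial_x+i\partial_y)^2v,
\end{equation}
whose modulus is the difference of the principal curvatures of the trap. For a harmonic trap, $|Q_v|=|\omega_x^2-\omega_y^2|$.

Our main result consists of three statements.

(i) At large $k$,
\begin{equation}
\label{tail}
n({\bf k})\simeq\frac{{\cal T}_v}{k^{12+2\nu}},\quad
{\cal T}_v=\frac{4^\nu}{\Gamma(-\nu)^2}\int|Q_v|^2\,C\,d{\bf R}.
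\end{equation}
The precise statement concerns the joint distribution. Put $P_{\bf k}=({\bf k},-{\bf k},0,\ldots,0)$. Call a bounded symmetric Borel function $G$ admissible if it is continuous at $P_{\bf k}$ for almost every ${\bf k}$. For every admissible $G$ that vanishes near $P=0$,
\begin{equation}
\label{main}
\lim_{\Lambda\to\infty}\Lambda^{10+2\nu}\langle G(P/\Lambda)\rangle
=\frac{{\cal T}_v}{2}\int\frac{G(P_{\bf k})}{k^{12+2\nu}}\,d{\bf k}.
\end{equation}
Thus fast particles come in back-to-back pairs. Taking $G$ to count the particles in a region gives Eq.~\eqref{tail}, integrated over any annular sector that scales with $\Lambda$, or over $k>\Lambda$.

(ii) If the state is multiplied by $\prod_je^{-iw({\bf r}_j)}$ just before the release, with $w$ real and tempered, then
\begin{equation}
\label{kick}
n({\bf k})\simeq{\cal T}_w\,k^{-8-2\nu}.
\end{equation}
That is, Eq.~\eqref{main} holds with $Q_w$ in place of $Q_v$ and with both exponents lowered by four.

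(iii) In equilibrium at any temperature $T>0$, we have ${\cal T}_v>0$ unless the trap is isotropic and harmonic. In that case all moments of $n$ are finite.

Since $|\Gamma(-\nu)|^{-1}=\Gamma(1+\nu)\sin(\pi\nu)/\pi$, the prefactor in Eq.~\eqref{tail} vanishes at the bosonic and fermionic points. There, states with finite energy moments are Schwartz functions and have no power-law tail.

The mechanism is easiest to see for two Abelian anyons with $0<\alpha<1$. In the isotropic trap their relative ground state is $z^\alpha e^{-r^2/4}$, whose Hankel transform of order $\alpha$ has a Gaussian tail~\cite{Dubcek2018}. The imprint $w=\kappa(x^2-y^2)/2$ multiplies it by $\exp[-i\kappa(z^2+\bar z^2)/8]$. At first order in $\kappa$ this creates the term $\bar z^2z^\alpha$, which has angular momentum $\alpha-2$. Free eigenstates in that channel contain the powers $r^{2-\alpha},r^{4-\alpha},\ldots$, whereas the new term starts with $r^{2+\alpha}$. Because of this mismatch, its projection coefficient decays algebraically~\cite{Watson}:
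\begin{align}
&\frac\kappa8\int_0^\infty r^{3+\alpha}e^{-r^2/4}J_{2-\alpha}(kr)\,dr\nonumber\\
&\quad=\frac{2^{1+\alpha}\kappa\,k^{2-\alpha}}{\Gamma(3-\alpha)}\,{}_1F_1(3;3-\alpha;-k^2)\nonumber\\
&\quad\simeq\frac{2^{1+\alpha}\kappa}{\Gamma(-\alpha)}\,k^{-4-\alpha}.
\end{align}
As $Q_w=2\kappa$, the square of this expression gives an independent check of the exponent and the constant in Eq.~\eqref{kick}.

We now turn to the proof for $N$ anyons. The sign $\lesssim$ hides constants that may depend on $N$, the statistics, $v$ and $w$. We write $\|u\|_*=\|(1+H_0)u\|$, and fix a smooth decreasing cutoff $\chi$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $d_2$ be the smallest interparticle distance, and $d_3$ the distance of $X$ from the set of triple collisions ($d_3=\infty$ if $N=2$).

Three standard facts will be used. First, collisions have codimension two. By truncation and logarithmic cutoffs, smooth wavefunctions that vanish near them are therefore dense among those with $u,\nabla u\in L^2$ (cf.\ Ref.~\cite{Solovej2014}). Hence $u$ is in the domain $D(H_0)$ exactly when $u$, $\nabla u$ and $\Delta u$, computed away from collisions, are square integrable. Second, the diamagnetic inequality~\cite{Hess1977} states that $|e^{-tH}u|\leq e^{-t(V-\Delta/2)}|u|$, with the scalar Laplacian on the right. It implies that ${\rm Tr}\,e^{-H/T}<\infty$ for all $T$ and, with $V=0$, that $|u|\leq(1-\Delta/2)^{-1}|(1+H_0)u|$. Third, $|x|^{-s}(-\Delta)^{-s/2}$ is bounded on $L^2(\mathbb R^n)$ for $0\leq s<n/2$~\cite{Herbst1977}. Taking $n=2$ and $n=4$, we obtain the first two bounds in
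\begin{equation}
\label{hardy}
\|d_2^{-\beta}u\|+\|d_3^{-1-\beta}u\|+\|d_3^{-\beta}\nabla u\|\lesssim\|u\|_*,
\end{equation}
for any $0<\beta<1$. For bounded Lipschitz $\eta$, integration by parts gives
\begin{equation}
\label{cacc}
\|\eta\nabla u\|^2\leq2\|\eta^2u\|\|\Delta u\|+4\|u\nabla\eta\|^2.
\end{equation}
The last bound in Eq.~\eqref{hardy} follows with $\eta=(d_3+\delta)^{-\beta}$ and $\delta\to0$.

The first step of the proof is to find how any $u\in D(H_0)$ behaves at a collision. Single out a pair, identifying ${\bf r}$ with $-{\bf r}$. Let $U$ be the set of $({\bf r},Y)$ for which no third particle lies on the segment joining the pair. Its complement has measure zero. Within $U$ the pair can be shrunk without collisions. The braiding rule on $U$ is therefore the restriction of a product rule on the whole $({\bf r},Y)$ space, which we call the pair space. There $\phi\to\phi+\pi$ acts by $\sigma$, while loops in $Y$ act as if the pair were a point, and commute with $\sigma$. The kinetic energy on the pair space separates as $h+H_Y$, with $h=-\Delta_{\bf r}$ and $H_Y=-\frac14\Delta_{\bf R}-\frac12\sum_{j\geq3}\Delta_j$. The eigenvalues $\mu$ of $|{-i\partial_\phi}|$ form a discrete set whose smallest positive element is $\nu$. Fix $\nu<\beta<\gamma<1$ so that none lies in $(\nu,\gamma]$.

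We transfer $u$ to the pair space by setting $\tilde u=\theta u$, with
\begin{equation}
\theta=\chi(r)\prod_{j\geq3}\big[1-\chi(|{\bf r}_j-{\bf R}|/r)\big].
\end{equation}
This cutoff is supported in $U$. Its $m$th derivatives are $O(r^{-m})$, and they vanish unless $r\geq1$ or $d_3\lesssim r$. By Eq.~\eqref{hardy}, $\tilde u$ has finite kinetic energy, and $f=(1+h+H_Y)\tilde u$ obeys
\begin{equation}
\label{source}
\|r^{1-\beta}f\|\lesssim\|u\|_*.
\end{equation}
Diagonalize $-i\partial_\phi$ and $1+H_Y$, and denote the spectral value of the latter by $\lambda^2$. Each component satisfies
\begin{equation}
\tilde u(r)=\int_0^2{\cal G}\,f(s)\,s\,ds,\quad
{\cal G}=I_\mu(\lambda r_<)K_\mu(\lambda r_>),
\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $s$. No homogeneous solution can be added. The integral decays at infinity, which excludes $I_\mu$. It is bounded at the origin, where finite energy allows at most $|\ln r|^{1/2}$ growth, which excludes $K_\mu$.

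The kernel is bounded uniformly in $\lambda$ and $\mu$:
\begin{equation}
\label{kernel}
\max\{|r\partial_r{\cal G}|,\ \mu{\cal G},\ \lambda r{\cal G}\}\leq\min(1,r/s)^{\bar\mu},
\end{equation}
with $\bar\mu=\mu$ for $\mu>0$ and $\bar\mu=1$ for $\mu=0$. To see this, combine the Wronskian $xI_\mu'K_\mu+xI_\mu|K_\mu'|=1$ with $x|K_\mu'|\geq\max(x,\mu)K_\mu$. It follows that $xI_\mu'K_\mu$, $xI_\mu|K_\mu'|$, $\mu I_\mu K_\mu$ and $xI_\mu K_\mu$ are all at most 1. For $s<r$, use that $I_\mu$ increases. For $s>r$, use that $x^\mu K_\mu$ decreases or, if $\mu=0$, that $I_0'(\lambda r)\leq I_0(\lambda r)\leq I_0(\lambda s)$.

Consider now norms over $\phi$ and $Y$ at fixed $r$. All modes with $\mu\neq\nu$ have $\bar\mu>\gamma$. By Eqs.~\eqref{source} and \eqref{kernel} and the Schwarz inequality, their total contribution to $r\nabla\tilde u$ is at most a constant times
\begin{equation}
\label{rest}
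\int_0^2\min(1,r/s)^\gamma\,\|f(s)\|\,s\,ds\lesssim r^\beta\|u\|_*.
\end{equation}
For $\mu=\nu$, the right side of Eq.~\eqref{kernel} is at most $(r/s)^\nu$, and $\int s^{-\nu}\|f(s)\|s\,ds\lesssim\|u\|_*$ because $\beta>\nu$. As $r\to0$, the kernel $r^{-\nu}{\cal G}$ has a limit, $r^{1-\nu}\partial_r{\cal G}$ tends to $\nu$ times that limit, and $\lambda r^{1-\nu}{\cal G}\to0$. By dominated convergence, these modes equal $u_A+o(r^\nu)$, with $u_A$ of the form \eqref{psiA} and $\|A_\pm\|\lesssim\|u\|_*$. Altogether $\|\nabla\tilde u(r)\|\lesssim r^{\nu-1}\|u\|_*$, and both $\nabla_{\bf r}(\tilde u-u_A)$ and $\nabla_Y\tilde u$ are $o(r^{\nu-1})$. The part removed by the cutoff is smaller. For $r<\epsilon\leq1$ it is supported where $d_3\lesssim r$, so Eq.~\eqref{hardy} gives
\begin{equation}
\label{removed}
\epsilon^{-1}\|u-\tilde u\|_{r<\epsilon}+\|\nabla(u-\tilde u)\|_{r<\epsilon}\lesssim\epsilon^\beta\|u\|_*.
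\end{equation}

It is convenient to express these results by magnifying the closest pair. Singling out that pair identifies the configuration space, up to a null set, with a subset $\Omega\subset U$. For each $Y$, it contains $({\bf r},Y)$ when $r$ is small enough. The map
\begin{equation}
(Z_\Lambda\Psi)({\bf r},Y)=\Lambda^{-1}(1_\Omega\Psi)({\bf r}/\Lambda,Y)
\end{equation}
is thus an isometry into the pair space, and $Z_\Lambda Z_\Lambda^\dagger\to1$ strongly. We say that a family $\Psi_\Lambda$ has the profile $\Phi$, and write $\Psi_\Lambda\Rightarrow\Phi$, if $Z_\Lambda\Psi_\Lambda\to\Phi$ in norm. Equivalently, $\Psi_\Lambda-Z_\Lambda^\dagger\Phi\to0$. With $\zeta=\chi(\Lambda d_2/M)$ and $M$ fixed, we have shown that
\begin{gather}
\|\nabla u\|_{d_2<\epsilon}\lesssim\epsilon^\nu\|u\|_*,\label{tube}\\
\Lambda^\nu\zeta\nabla u\Rightarrow\chi(r/M)\,(\nabla_{\bf r}u_A,-\nabla_{\bf r}u_A,0,\ldots,0).\label{profile}
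\end{gather}
Moreover, by Eq.~\eqref{profile} and the first bound in Eq.~\eqref{hardy}, multiplying $u$ by a bounded symmetric function with bounded derivatives multiplies $A_\pm$ by its value at $r=0$.

The second step is to show that a close pair flies apart as if it were alone. Let ${\cal F}_2$ be $e^{-i\pi\mu/2}$ times the Hankel transform of order $\mu$ in $r$. It turns $h$ into $k^2$, and functions of ${\bf k}\equiv-{\bf k}$ act on the pair space through it. We claim that, for admissible $G$,
\begin{equation}
\label{transport}
\Psi_\Lambda\Rightarrow\Phi\quad\text{implies}\quad G(P/\Lambda)\Psi_\Lambda\Rightarrow G(P_{\bf k})\Phi.
\end{equation}

Suppose first that ${\cal F}_2\Phi$ is smooth and has compact support. Suppose also that on this support ${\bf k}$ lies in a closed disc $B\not\ni0$, the points of $Y$ are distinct, and the line through ${\bf R}$ parallel to ${\bf k}$ misses the other particles. Fix $\tau>0$. The classical paths $(2s{\bf k},Y)$ with $0\leq s\leq\tau$ then fill a compact subset of $U\cup\{r=0\}$. Choose a smooth $\eta$, compactly supported in $U\cup\{r=0\}$ and equal to 1 near the paths. The solution of the two-anyon problem at time $t=s/\Lambda$ is
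\begin{equation}
\varphi_s({\bf r},Y)=\Lambda\,(e^{-i\Lambda sh}\Phi)(\Lambda{\bf r},Y).
\end{equation}
By the analog of Eq.~\eqref{evol} for $h$, the distribution of $({\bf r}/2s,Y)$ in $\varphi_s$ tends in $L^1$ to $|{\cal F}_2\Phi|^2$ for each $s>0$. The weight of $\varphi_s$ off the paths therefore tends to zero.

Summing $\eta\varphi_s$ over the choices of the pair gives an $N$-anyon wavefunction $\tilde\Psi_s\in D(H_0)$, with $\tilde\Psi_0\Rightarrow\Phi$. It solves the free Schr\"odinger equation up to the sum over pairs of
\begin{equation}
2\nabla_{\bf r}\eta\cdot\nabla_{\bf r}\varphi_s+\varphi_s\Delta_{\bf r}\eta-H_Y(\eta\varphi_s).
\end{equation}
The last two terms are $O(1)$ in norm, since $Y$ derivatives commute with $h$. The first is $O(\Lambda)$ uniformly in $s$. It is $o(\Lambda)$ for each $s$, by Eq.~\eqref{cacc} in the variable ${\bf r}$ with the weight $|\nabla_{\bf r}\eta|$, because $\|\Delta_{\bf r}\varphi_s\|=\Lambda^2\|h\Phi\|$. The time interval has length $\tau/\Lambda$, so Duhamel's formula gives $e^{-i\tau H_0/\Lambda}\Psi_\Lambda=\tilde\Psi_\tau+o(1)$.

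In $\tilde\Psi_\tau$ the pair sits at ${\bf R}\pm\tau{\bf k}$, and the others have not moved. Up to a vanishing weight, $X/\tau$ is thus within $O(1/\tau)$ of the set $\Sigma_B$ of all $P_{\bf k}$ with ${\bf k}\in B$ and their permutations. We may replace $\Psi_\Lambda$ by $1_{d_2<1}Z_\Lambda^\dagger\Phi$, which has the same profile and is supported in a ball independent of $\Lambda$ and $\tau$. Apply Eq.~\eqref{rate} at $t=\tau/\Lambda$ to the function $\min\{1,{\rm dist}(P/\Lambda,\Sigma_B)\}$. The upper limit of its mean is $O(1/\tau)$ for every $\tau$, hence zero. So $P/\Lambda$ concentrates on $\Sigma_B$.

Now fix $\delta>0$. By Vitali's covering theorem, almost all ${\bf k}$ are covered by disjoint closed discs $B_j$ such that $G$ is within $\delta$ of a constant $G_j$ near $\Sigma_{B_j}$. Finite sums $\Phi=\sum_j\Phi_j$, with $\Phi_j$ of the above type for $B_j$, are dense, because the lines that hit a third particle form a null set. The compact sets $\Sigma_{B_j}$ are disjoint, so the $Z_\Lambda^\dagger\Phi_j$ lie asymptotically in orthogonal spectral subspaces of $P$. Hence both $Z_\Lambda G(P/\Lambda)\Psi_\Lambda$ and $G(P_{\bf k})\Phi$ are within $\delta\|\Phi\|+o(1)$ of $\sum_jG_j\Phi_j$. As $G$ is bounded and $\delta$ is arbitrary, Eq.~\eqref{transport} follows.

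The third step brings in the trap. As in Ref.~\cite{Qu2016}, the idea is to trade powers of the kinetic energy for the potential. Call $\psi$ localized if $\psi$, $\nabla\psi$ and $\Delta\psi$ stay square integrable after multiplication by any polynomial. Let $\|H^p\psi\|<\infty$ for all $p$. Put $\langle X\rangle=(1+|X|^2)^{1/2}$, and let $\eta$ increase to $\langle X\rangle^m$ through bounded truncations in the identity
\begin{equation}
\tfrac12\|\nabla(\eta\psi)\|^2+\|V^{1/2}\eta\psi\|^2
={\rm Re}\langle\eta\psi,\eta H\psi\rangle+\tfrac12\|\psi\nabla\eta\|^2.
\end{equation}
Since $H\psi$ satisfies the same hypothesis as $\psi$, induction on $m$ in steps of $a/2$ shows that $\psi$ is localized. Each weighted norm is $\lesssim\|H^p\psi\|$ for some $p$. Then $H_0\psi=H\psi-V\psi$ is localized too. For any tempered symmetric $F$, the product rule gives
\begin{align}
H_0(F\psi)&=-\nabla F\cdot\nabla\psi+\psi',\label{red1}\\
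H_0^2\psi&=\nabla V\cdot\nabla\psi+\psi'',\label{red2}
\end{align}
with $\psi'$ and $\psi''$ localized.

A further application of $H_0$ can lead out of $L^2$, and we must not miss terms concentrated at collisions. We use the Rellich--Pohozaev identity, which can be justified here as follows. Let $b$ be a smooth, compactly supported, permutation-covariant vector field with Jacobian matrix $b'$. Its flow preserves the set of collisions, and so acts on wavefunctions of finite energy, $\psi\mapsto\psi_s$. For $\varphi\in D(H_0)$, a change of variables in the kinetic energy form gives
\begin{equation}
\langle H_0\varphi,\psi_s\rangle-\langle\varphi_{-s},H_0\psi\rangle
=\tfrac12\langle\nabla\varphi_{-s},\Theta_s\nabla\psi\rangle,
\end{equation}
where $\Theta_s=s(b'+b'^{\,T}-\nabla\cdot b)+O(s^2)$. Differentiate at $s=0$, and let $b\to\nabla F$ by removing a cutoff at infinity, treating the real and imaginary parts of $F$ separately. With $F''$ the Hessian, the result is
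\begin{align}
\langle H_0\varphi,\nabla F\cdot\nabla\psi\rangle&=\langle\nabla\varphi,F''\nabla\psi\rangle\nonumber\\
&\quad-\langle\nabla\varphi,\nabla F\,H_0\psi+\tfrac12\Delta F\,\nabla\psi\rangle.
\end{align}
The vector field in the last bracket has a square integrable divergence, because $\psi$ and $H_0\psi$ are localized. Choose $m$ so large that $S=\langle X\rangle^{-m}F''$ and its gradient are bounded, and put $u=\langle X\rangle^m\psi$. Then $F''\nabla\psi-S\nabla u$ also has a square integrable divergence. Therefore
\begin{align}
\Psi_\Lambda&\equiv\Lambda^{1+\nu}H_0(H_0+\Lambda^2)^{-1}\,\nabla F\cdot\nabla\psi\nonumber\\
&=\Lambda^{1+\nu}(H_0+\Lambda^2)^{-1}\nabla^\dagger S\nabla u+O(\Lambda^{\nu-1}).\label{Psi}
\end{align}

To find the profile of $\Psi_\Lambda$, split $\nabla u=\zeta\nabla u+W$, with $\Lambda\geq M\geq1$. The outer part $W=(1-\zeta)\nabla u$ vanishes near collisions, so integration by parts gives
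\begin{equation}
\|\nabla W\|^2=\|\nabla\cdot W\|^2+\sum_{i<j}\|\partial_iW_j-\partial_jW_i\|^2.
\end{equation}
The right side involves only $\Delta u$ and products of $\nabla\zeta$ with $\nabla u$. By Eq.~\eqref{tube}, $\|\nabla W\|\lesssim(\Lambda/M)^{1-\nu}\|u\|_*$. The contribution of $W$ to $\Psi_\Lambda$ thus has norm $\lesssim M^{\nu-1}\|u\|_*$, uniformly in $\Lambda$.

The inner part contributes ${\cal B}_\Lambda(\Lambda^\nu\zeta S\nabla u)$, where the operator ${\cal B}_\Lambda=(1+H_0/\Lambda^2)^{-1}\Lambda^{-1}\nabla^\dagger$ has norm at most 1. It maps a vector field with profile $({\bf W}_1,\ldots,{\bf W}_N)$ to a wavefunction with profile $-(1+h)^{-1}\nabla_{\bf r}\cdot({\bf W}_1-{\bf W}_2)$. For $Z_\Lambda^\dagger$ applied to a smooth field with compact support away from collisions, this follows by differentiating and then using Eq.~\eqref{transport} with $G=(1+|P|^2/2)^{-1}$. The general case follows by density. By Eq.~\eqref{profile}, the inner part has the profile
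\begin{equation}
\Phi_M=-(1+h)^{-1}\nabla_{\bf r}\cdot\big[\chi(r/M)\,{\sf F}\,\nabla_{\bf r}\psi_A\big].
\end{equation}
Here ${\sf F}$ is the $2\times2$ matrix $(\nabla_1-\nabla_2)\otimes(\nabla_1-\nabla_2)F$ at $r=0$. It equals $2v''({\bf R})$ for $F=V$, and $-2iF\,w''({\bf R})$ for the imprint $F=\prod_je^{-iw({\bf r}_j)}$.

Take $F=V$. Then $-\nabla_{\bf r}\cdot({\sf F}\nabla_{\bf r}z^\nu)=2\nu(1-\nu)Q_vz^{\nu-2}$, and $\bar z^\nu$ gives the complex conjugate. Both lie in channels with $\mu=2-\nu$. The finite-energy solution of $(1+h)\Phi=-\nabla_{\bf r}\cdot({\sf F}\nabla_{\bf r}\psi_A)$ on $r>0$ is therefore
\begin{align}
\Phi={}&2\nu(1-\nu)\Big[r^{-\mu}-\frac{2^{1-\mu}}{\Gamma(\mu)}K_\mu(r)\Big]\nonumber\\
&\times\big(Q_ve^{-i\mu\phi}A_++\bar Q_ve^{i\mu\phi}A_-\big).\label{Phi}
\end{align}
The square bracket is $O(r^\nu)$ at the origin and square integrable at infinity. The sources of $\Phi$ and $\Phi_M$ differ by $O(M^{\nu-1})$ in norm. Letting first $\Lambda\to\infty$ and then $M\to\infty$, we conclude that $\Psi_\Lambda\Rightarrow\Phi$.

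The Hankel transforms of order $\mu$ of $r^{-\mu}$ and $K_\mu(r)$ are $2^{1-\mu}k^{\mu-2}/\Gamma(\mu)$ and $k^\mu/(1+k^2)$~\cite{Watson}. The vectors $A_\pm$ are orthogonal, as they belong to the distinct eigenvalues $e^{\pm i\pi\nu}$ of $\sigma$. Hence
\begin{equation}
\label{Phik}
|{\cal F}_2\Phi|^2=\frac{4^\nu}{\Gamma(-\nu)^2}\,
\frac{|Q_v|^2\,(|A_+|^2+|A_-|^2)}{k^{2\nu}(1+k^2)^2}.
\end{equation}

We can now collect the results. Put $E=H_0/\Lambda^2=|P/\Lambda|^2/2$. The remainder in Eq.~\eqref{red2} changes Eq.~\eqref{Psi} by $O(\Lambda^{\nu-1})$, so
\begin{equation}
\Lambda^{5+\nu}E^3(1+E)^{-1}\psi\Rightarrow\Phi.
\end{equation}
If $G$ is admissible and vanishes near the origin, then $G(1+E)^2E^{-6}$ is admissible too. Applying Eq.~\eqref{transport} to it and inserting Eq.~\eqref{Phik} gives Eq.~\eqref{main} for a pure state. The factor $1/2$ there comes from the identification of ${\bf k}$ with $-{\bf k}$. For the imprint, Eq.~\eqref{red1} shows in the same way that $\Lambda^{3+\nu}E^2(1+E)^{-1}F\psi$ has the profile \eqref{Phi} with $Q_w$ in place of $Q_v$, up to a $Y$-dependent phase. Finally, the estimates above with $M=1$ bound these families by a constant times $\|H^p\psi\|$, uniformly in $\Lambda\geq1$. Dominated convergence over the eigenvectors of $\varrho$ then extends both results to mixed states. This proves (i) and (ii).

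For (iii), suppose that $Q_v\neq0$ on a small ball of collision-free values of $Y$, and that ${\cal T}_v=0$. Every eigenfunction of $H$ has positive thermal weight, so all of them have $A_\pm=0$ on the ball. These amplitudes depend continuously on $u$ in the norm $\|Hu\|$, because $\|\eta u\|_*\lesssim\|Hu\|$ for smooth symmetric $\eta$ of compact support. The eigenfunctions span a dense set in this norm, so $A_\pm=0$ on the ball for all $u\in D(H)$. This is false for $u=\chi(r/\epsilon)u_A$, with $\epsilon$ small and $A_\pm$ smooth, supported in the ball and not both zero. Hence ${\cal T}_v=0$ forces $Q_v\equiv0$, that is, $v_{xy}=0$ and $v_{xx}=v_{yy}$. The trap is then isotropic and harmonic. In that case, after a translation and a change of units, $H=H_0+|X|^2/2+{\rm const}$ commutes with ${\cal F}$. Then $n$ equals the trapped density, whose moments are finite by the third step.

The same analysis determines the pair correlation function $g$. Suppose that $\sigma$ has no eigenvalue 1, as for Abelian anyons. Then $\mu\geq\nu$ in all modes, and the bound \eqref{rest} also holds for the contribution of the modes $\mu\neq\nu$ to $\tilde u$ itself. By Eq.~\eqref{removed}, for any state in $D(H_0)$ the mean number of pairs closer than $\epsilon$, with center in a region $D$, is
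\begin{equation}
\label{pairs}
\frac{\pi\epsilon^{2+2\nu}}{2+2\nu}\Big[\int_DC({\bf R})\,d{\bf R}+o(1)\Big].
\end{equation}
In this sense $g\simeq C({\bf R})r^{2\nu}$, which extends the power law of Ref.~\cite{Dubcek2018} from one exact state to all of $D(H_0)$. Equation~\eqref{tail} thus relates two separately measurable quantities, with no free parameter. Furthermore, ${\cal F}\psi\in D(H_0)$ whenever $|X|^2\psi$ is square integrable. The quasimomenta of every such state therefore obey Eq.~\eqref{pairs} as well, with their own coefficient and the same power $|{\bf k}_1-{\bf k}_2|^{2\nu}$.

For the impurity realizations of Refs.~\cite{Zhang2014,Lundholm2016}, the imprint is the more accessible effect. It needs only a short pulse of an astigmatic potential. The coefficient ${\cal T}_w$ is exactly quadratic in the pulse strength, and it vanishes for an isotropic harmonic pulse, which provides a control. The $N$-anyon state used in Ref.~\cite{Dubcek2018} has $C>0$ everywhere, so any pulse with $Q_w\not\equiv0$ gives it a tail. The exponent also distinguishes non-Abelian models. When both fusion channels are present, $\sigma$ has the eigenvalues $e^{-i\pi/8}$ and $e^{3i\pi/8}$ for Ising anyons, and $e^{-4i\pi/5}$ and $e^{3i\pi/5}$ for Fibonacci anyons~\cite{Nayak2008}. These give $\nu=1/8$ and $\nu=3/5$. In practice, the statistics must persist during the expansion, and $1/k$ must exceed the size of an anyon.

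In conclusion, we have derived the exponent and the coefficient of the large-quasimomentum tail for any number of ideal Abelian or non-Abelian anyons. The tail arises because an anisotropic curvature moves a colliding pair into a channel with a different fractional power law. Our limits are taken at fixed $N$, and for averages over windows that scale with $k$. We have not established pointwise asymptotics, nor that the contact is nonzero in the ground state of every trap. It would also be interesting to find how the onset of the tail depends on $N$.

\end{document}
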